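\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Fact}[Theorem]{Fact}
\newtheorem{Claim}[Theorem]{Claim}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\cM}{\mathcal M}
\newcommand{\DCF}{\mathrm{DCF}_0}
\newcommand{\CCM}{\mathrm{CCM}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\stp}{stp}
\DeclareMathOperator{\cb}{Cb}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\trdeg}{trdeg}

\begin{document}

\title{Elementary counterexamples to the strong canonical base property}
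\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jaoui, Jimenez and Pillay showed, by means of definable Galois theory, that the strong canonical base property fails in $\DCF$ and in $\CCM$. We give a short direct proof which uses no Galois groups. In both theories the counterexample is a point of an affine plane together with a generic line through it. In $\DCF$ the verification is a count of transcendence degrees of logarithms, and in $\CCM$ it comes down to the maximum principle. We also recover, separately, their realizations of $PGL_2$ as a Galois group.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The canonical base property (CBP) asserts that if $b=\cb(\stp(a/b))$, then $\stp(b/a)$ is almost internal to the non locally modular minimal types. It holds in the theory $\CCM$ of compact complex manifolds and in the finite rank part of $\DCF$. Following their work with Hrushovski \cite{HPP}, Palac\'in and Pillay \cite{PP} introduced the \emph{strong} CBP. This asks for $b$ to be \emph{algebraic} over $a$ and a tuple whose type over $\emptyset$ is internal to those minimal types. They proved it equivalent to the rigidity of a certain class of definable Galois groups.

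Our subject is the following theorem of Jaoui, Jimenez and Pillay \cite[Sections 4.2 and 4.3]{JJP}. Its first half had been stated in \cite{PP} with an incomplete argument.

\begin{Theorem}\label{main}
Neither the finite rank part of $\DCF$ nor $\CCM$ has the strong CBP.
\end{Theorem}

The proof in \cite{JJP} realizes the non-rigid group $PGL_2$ as a Galois group and then applies the equivalence from \cite{PP}. For $\DCF$, the realization uses the inverse problem of Picard--Vessiot theory, uniform relative internality, and the structure of strongly normal extensions of $\C$. For $\CCM$, it uses Moosa's internality theorem for projective bundles and Toma's results on strongly irreducible vector bundles. The Galois theory of these structures has since been developed further, by Jaoui and Moosa \cite{JM} and by Moosa and Pillay \cite{MP}. The latter paper provides examples of algebraic groups occurring as Galois groups in $\CCM$.

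Our proof of Theorem \ref{main} needs none of this. We write down $a$ and $b$, and check the definition using textbook stability theory and complex analysis.

Let us describe the contents, and the origin of the ideas. Section 2 recalls the definitions and observes that a point is recovered from the canonical base of a generic line through it, because two such lines meet only in that point. This familiar configuration also underlies the counterexample to the CBP in \cite[Section 3]{HPP}.

Section 3 is the proof of Theorem \ref{main}. In $\DCF$ the point is $(\log t,\log(t+1))$. Its first $N$ translates under $t\mapsto t+2$ have transcendence degree $2N$. The translates of the line contribute only $N$, and those of an internal tuple only a bounded amount. In $\CCM$ the plane is a fibre of $X\times X$, where $X$ is an explicit $\PP^1$-bundle over a torus without curves. The torus is essentially Siegel's \cite{Siegel}. Bandman and Zarhin \cite{BZ} study $\PP^1$-bundles over such tori, and use the same disjointness of sections as we do. Taking for $a$ the code of an orbit of a variable subgroup is an idea from \cite[Section 2]{PP}.

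Section 4 is not needed for Theorem \ref{main}. It shows that the lemmas of Section 3 also give quick proofs of the statements about $PGL_2$ in \cite{JJP}. The orthogonality criteria in Sections 5--7 of \cite{JJP} are a separate topic, which we do not discuss.

\section{Preliminaries}

Our reference for stability theory is \cite{Pillay-book}. Throughout, $T$ is either $\CCM$ or the finite rank part of $\DCF$, and we work in a saturated model of $T^{eq}$. The letter $P$ stands for the projective line in the first case, and for the field of constants $\cC$ in the second.

A stationary type $\tp(e/A)$ is \emph{almost $P$-internal} if $e\in\acl(A,m,P)$ for some tuple $m$ independent from $e$ over $A$. This property passes to extensions of the type. Let $\cQ$ be the set of finite tuples $e$ such that $\stp(e/\emptyset)$ is almost $P$-internal. It contains $P$ and is closed under concatenation.

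\begin{Definition}
$T$ has the strong CBP if $b\in\acl(a,\cQ)$ whenever $b=\cb(\stp(a/b))$.
\end{Definition}

In \cite{PP} and \cite{JJP}, $\cQ$ is defined by internality to the family of all non locally modular minimal types. In our two theories each of these is nonorthogonal to $P$, so their $\cQ$ is contained in ours. A counterexample in our sense is therefore one in theirs.

We will use the existence of fundamental systems of solutions. For internal types this is \cite[Lemma 7.4.2]{Pillay-book}, and every almost internal type is interalgebraic with an internal one.

\begin{Fact}\label{fundamental}
If $p\in S(A)$ is stationary and almost $P$-internal, there is a finite tuple $m$ of realizations of $p$ such that every realization of $p$ lies in $\acl(A,m,P)$.
\end{Fact}

Here is the criterion that we apply in both theories.

\begin{Lemma}\label{criterion}
Let $\tp(a/b)$ be stationary, and suppose that
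\begin{itemize}
\item[(i)] $b\in\acl(a_1,a_2)$ for some realizations $a_1,a_2$ of $\tp(a/b)$ independent over $b$,
\item[(ii)] $b\notin\acl(a,\cQ)$.
\end{itemize}
Then $T$ does not have the strong CBP.
\end{Lemma}

\begin{proof}
Let $k=\cb(\tp(a/b))$, so that also $k=\cb(\stp(a/k))$. The pair $(a_1,a_2)$ is independent from $b$ over $k$, so (i) gives $b\in\acl(k)$. By (ii), $k\notin\acl(a,\cQ)$.
\end{proof}

\section{Failure of the strong canonical base property}

\subsection{$\DCF$}

Let $F$ be the field of meromorphic functions of $t$ on the upper half plane, with derivation $d/dt$. Embed $F$ in a large saturated differentially closed field $\cU$ with constants $\cC$. Like any differential subfield, $F$ is linearly disjoint from $\cC$ over its own field of constants, which is $\C$. By quantifier elimination, the automorphism $f(t)\mapsto f(t+2)$ of $F$ extends to an automorphism $\sigma$ of $\cU$. Using the principal branch, put
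$$\ell_j=\log(t+j)\in F\qquad (j\geq 0),$$
so that $\ell_j'=1/(t+j)$ and $\sigma(\ell_j)=\ell_{j+2}$. The first lemma is classical.

\begin{Lemma}\label{logs}
The $\ell_j$ are algebraically independent over the field $\cM\subset F$ of functions meromorphic on all of $\C$. In particular they are algebraically independent over $\C$, and hence over $\cC$.
\end{Lemma}

\begin{proof}
Suppose $R(\ell_0,\dots,\ell_n)=0$, where $R$ is a polynomial over $\cM$. Analytic continuation around the points $0,-1,\dots,-n$ gives $R(\ell_0+2\pi i k_0,\dots,\ell_n+2\pi i k_n)=0$ for all integers $k_0,\dots,k_n$. Thus $R$ vanishes on a product of infinite sets, and $R=0$.
\end{proof}

\begin{Lemma}\label{bounded}
Let $e$ be a finite tuple from $\cU$ with $\tp(e/\C)$ almost $\cC$-internal. Then all the $\sigma^n(e)$ lie in a single differential field $E\supseteq\cC$ with $\trdeg(E/\cC)$ finite.
\end{Lemma}

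\begin{proof}
The tuple $e$ is algebraic over a differential field independent from it over $\C$, together with finitely many constants. So $\C\langle e\rangle$ has finite transcendence degree over $\C$. Take $m$ as in Fact \ref{fundamental} for $\tp(e/\C)$, and let $E$ be the algebraic closure of $\cC\langle m\rangle$. Then $\trdeg(E/\cC)$ is finite. Each $\sigma^n(e)$ realizes $\tp(e/\C)$, so lies in $E$.
\end{proof}

\begin{Proposition}\label{dcf}
The finite rank part of $\DCF$ does not have the strong CBP.
\end{Proposition}

\begin{proof}
Take a constant $c$ transcendental over $F$, and let
$$b=(t,\ell_0,\ell_1),\qquad a=(t,c,u),\qquad\text{where } u=\ell_0+c\,\ell_1 .$$
The equations $t'=1$, $c'=0$, $\ell_j'=1/(t+j)$ and $u'=1/t+c/(t+1)$ place $a$ and $b$ in $\emptyset$-definable sets of finite rank. We check the hypotheses of Lemma \ref{criterion}.

The type $\tp(a/b)$ is stationary, since $\tp(c/b)$ is stationary and $a\in\dcl(b,c)$. Two independent realizations have the form $(t,c_i,\ell_0+c_i\ell_1)$ with $c_1\neq c_2$, and from these one solves for $\ell_0$ and $\ell_1$. This is (i).

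For (ii), suppose $b\in\acl(a,e)$ with $e\in\cQ$. Any two solutions of $x'=1$ differ by a constant, so $t\in\cQ$. We may therefore assume that $e$ contains $t$ and $c$. Let $E$ be given by Lemma \ref{bounded}, and put $u_n=\sigma^n(u)$. As $u'\in\mathbb Q(t,c)$, we have $u_n'\in E$. So $E(u_n)$ is a differential field containing $\sigma^n(a,e)$, and $\sigma^n(b)=(t+2n,\ell_{2n},\ell_{2n+1})$ is algebraic over it. Hence $\ell_0,\dots,\ell_{2N-1}$ are algebraic over $E(u_0,\dots,u_{N-1})$, and Lemma \ref{logs} yields
$$2N\leq N+\trdeg(E/\cC).$$
This is false for large $N$.
\end{proof}

\subsection{$\CCM$}

We use the usual dictionary between $\CCM$ and complex geometry, for which see \cite{Moosa} or \cite{PS}. All points of the standard model are named, so $\dcl(\emptyset)$ is a model. The types over $\emptyset$ are the generic types of irreducible compact analytic varieties, and a pair of independent generic points is a generic point of the product. Meromorphic maps are definable, and $\emptyset$-definable maps are generically meromorphic. Finally, $K=P\setminus\{\infty\}$ is an algebraically closed field, with no further structure than names for the elements of $\C$.

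The following consequence is well known. The first step of its proof is also in \cite[Section 4.3]{JJP}.

\begin{Lemma}\label{independent}
Let $b$ be a generic point of a connected compact complex manifold whose meromorphic functions are all constant. Then $b$ is independent from every $e\in\cQ$.
\end{Lemma}

\begin{proof}
Write $e\in\acl(m,d)$, with $m$ independent from $e$ and $d$ a tuple from $P$. Witness this by a formula $\varphi(e,m,d)$, where $\varphi(x,y,z)$ has finitely many solutions $x$ for every $(y,z)$. Since $\tp(m/e)$ is finitely satisfiable in the standard model, $\exists z\,\varphi(e,m_0,z)$ holds for some standard $m_0$. So $e\in\acl(P)$, and it suffices to show that $b$ is independent from each tuple $d$ from $K$.

The canonical base $k$ of $\stp(d/b)$ lies in $\acl(b)$ and in $\dcl(K)$. By elimination of imaginaries in $K$, we may take it to be a tuple from $K$. Consider the monic polynomial whose roots are the conjugates over $b$ of a coordinate of $k$. Its coefficients lie in $\dcl(b)$, so they are values of meromorphic functions at $b$, so they lie in $\C$. Hence $k$ is standard, and $d$ is independent from $b$.
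\end{proof}

Let $\Lambda\subset\C^2$ be the lattice with basis
$$v_1=(1,0),\quad v_2=(0,1),\quad v_3=(i\sqrt2,i\sqrt3),\quad v_4=(i\sqrt5,i\sqrt7),$$
and let $Y=\C^2/\Lambda$. Define a $\PP^1$-bundle over $Y$ by
$$X=(\C^2\times\PP^1)/\Lambda,\qquad \lambda\cdot(z,w)=(z+\lambda,\ w+\overline{\lambda_1}),$$
where $z=(z_1,z_2)$ and $\lambda=(\lambda_1,\lambda_2)$. Let $Y_\infty\cong Y$ be the section $w=\infty$, and put $X^\circ=X\setminus Y_\infty$.

\begin{Lemma}\label{nofunctions}
Every meromorphic function on $X$, and hence on $X\times X$, is constant.
\end{Lemma}

\begin{proof}
First, $Y$ contains no curve. A curve has positive area for the flat K\"ahler form, so its class $\sum_{j<k}n_{jk}\,v_j\wedge v_k\in H_2(Y,\Z)$ is nonzero. The form $dz_1\wedge dz_2$ vanishes on the curve, so $\sum n_{jk}\det(v_j,v_k)=0$. But the six determinants are
$$1,\quad i\sqrt3,\quad i\sqrt7,\quad -i\sqrt2,\quad -i\sqrt5,\quad \sqrt{15}-\sqrt{14},$$
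and these are linearly independent over $\mathbb Q$.

Next, $Y_\infty$ is the only irreducible surface in $X$. Any other one, say $D$, meets $Y_\infty$ in a curve or not at all, so $D\subset X^\circ$. The functions $\operatorname{Re}(w-z_1)$ and $\operatorname{Im}(w+z_1)$ are $\Lambda$-invariant, so they are defined on $X^\circ$. Since $D$ is compact and connected, the maximum principle shows that $w-z_1$ and $w+z_1$ are locally constant on $D$. Then so are $w$ and $z_1$, which contradicts $\dim D=2$.

The zero and polar divisors of a nonconstant meromorphic function on $X$ would be nonempty and have no common component. So there is no such function. The statement for $X\times X$ follows by restricting to general slices $\{x\}\times X$ and $X\times\{x\}$.
\end{proof}

\begin{Proposition}\label{ccm}
$\CCM$ does not have the strong CBP.
\end{Proposition}

\begin{proof}
The translations $w\mapsto w+s$ commute with $\Lambda$, and give a free action of $(\C,+)$ on $X^\circ$. Being rational in $(s,w)$, this action is a meromorphic map from $\PP^1\times X$ to $X$. So in the saturated model $K^2$ acts definably and freely on $X^\circ\times X^\circ$. We write the action additively.

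Let $(b,c)$ be a generic point of $(X\times X)\times\PP^1$, and let $a$ be the canonical parameter of the line
$$L(b,c)=\{\,b+(s,cs): s\in K\,\}.$$
As before, $\tp(a/b)$ is stationary because $\tp(c/b)$ is stationary and $a\in\dcl(b,c)$. If $c_1,c_2$ are independent realizations of $\tp(c/b)$, then $L(b,c_1)\cap L(b,c_2)=\{b\}$. This gives (i) of Lemma \ref{criterion}.

For (ii), take any $e\in\cQ$, which we may assume contains $c$. By Lemmas \ref{independent} and \ref{nofunctions}, $b$ is independent from $e$. For $s\in\C$ put $b_s=b+(s,cs)$. The map $(b,c)\mapsto(b_s,c)$ is bimeromorphic, so $\tp(b_s/c)=\tp(b/c)$, and this type is stationary. Both $b$ and $b_s\in\dcl(b,c)$ are independent from $e$ over $c$, so $\tp(b_s/e)=\tp(b/e)$. As $L(b_s,c)=L(b,c)$, it follows that $\tp(b_s/a,e)=\tp(b/a,e)$. The $b_s$ are pairwise distinct, so $b\notin\acl(a,e)$.
\end{proof}

Propositions \ref{dcf} and \ref{ccm} together are Theorem \ref{main}.

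\section{Realizing $PGL_2$ as a Galois group}

On the way to Theorem \ref{main}, it is shown in \cite{JJP} that $PGL_2$ is a Galois group relative to $\cQ$ in both theories. We recover this as well.

Let $p\in S(A)$ be stationary and $P$-internal. Its \emph{Galois group relative to $\cQ$} consists of the permutations of its realizations induced by automorphisms fixing $A$ and $\cQ$ pointwise, and similarly for $P$. The group and its action are definable. Moreover, a tuple fixed by these automorphisms lies in $\dcl(A,\cQ)$, and a tuple with finite orbit lies in $\acl(A,\cQ)$. See \cite[Section 7.4]{Pillay-book}. In both examples the groups relative to $P$ and to $\cQ$ agree, so one gets the same group relative to the intermediate family used in \cite{JJP}.

The group-theoretic reductions below, to a normal subgroup and to a finite orbit, are those of \cite{JJP}. What changes is how the bad case is excluded.

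\subsection{$\DCF$}

Here we name the elements of $\C$, which only enlarges $\cQ$.

\begin{Fact}[Kolchin, appendix to \cite{Kolchin}]\label{bessel}
The Picard--Vessiot group of Bessel's equation $ty''+y'+ty=0$ over $\C(t)$ is $SL_2(\C)$.
\end{Fact}

This equation has a basis of solutions $J_0$ and $J_0\log t+g$, with $J_0$ and $g$ entire. Their ratio is $\tau=\ell_0+h$, where $h=g/J_0\in\cM$.

\begin{Proposition}
The type $\tp(\tau/\C(t))$ is stationary and $\cC$-internal. Its Galois group relative to $\cQ$ is definably isomorphic to $PGL_2(\cC)$.
\end{Proposition}

In the language of \cite{JJP}, the relatively internal pair is $\tp(t,\tau/\C)$ with the projection to $t$.

\begin{proof}
The group $SL_2(\C)$ of Fact \ref{bessel} acts on $\tau$ by M\"obius transformations, with stabilizer $\{\pm1\}$. So $\tau$ generates a Picard--Vessiot extension of $\C(t)$ with connected group $PGL_2(\C)$. Thus its type is stationary and $\cC$-internal, with Galois group $PGL_2(\cC)$ relative to $\cC$.

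Since $\cQ$ is invariant, the group relative to $\cQ$ is a normal subgroup of this simple group. If it were trivial, then $\tau\in\dcl(t,\cQ)$, and $\tp(\tau/\C)$ would be almost $\cC$-internal. But by Lemma \ref{logs} the elements $\sigma^n(\tau)=\ell_{2n}+h(t+2n)$, for $n\geq0$, are algebraically independent over $\C$, hence over $\cC$. This contradicts Lemma \ref{bounded}.
\end{proof}

\subsection{$\CCM$}

In place of Toma's bundles one can use the tangent bundle of a very general K3 surface.

\begin{Fact}[see \cite{Huybrechts}]\label{k3}
There is a K3 surface $S$ with $\operatorname{Pic}(S)=0$. It is simply connected and has no nonzero holomorphic $1$-form.
\end{Fact}

Such an $S$ has no curves, and so no nonconstant meromorphic functions. Let $Z\to S$ be the $\PP^1$-bundle of tangent lines, let $y$ be a generic point of $S$, and let $\bar x$ be a triple of distinct points of the fibre $Z_y$.

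\begin{Proposition}
The type $\stp(\bar x/y)$ is $P$-internal. Its Galois group $G$ relative to $\cQ$ is definably isomorphic to $PGL_2(K)$.
\end{Proposition}

\begin{proof}
We begin with the geometry.

\begin{Claim}\label{horizontal}
No irreducible surface $D\subset Z$ maps onto $S$.
\end{Claim}

Suppose $D$ does. As $S$ has no curves, $D\to S$ is a connected unramified covering outside a finite subset of $S$. The complement of a finite set in $S$ is simply connected, so $D$ has degree $1$ over $S$. Since $\operatorname{Pic}(S)=0$, the group $\operatorname{Pic}(Z)$ is generated by $\mathcal O_Z(1)$, and $D$ is cut out by a nonzero section of $\mathcal O_Z(1)$. Such a section is a holomorphic $1$-form on $S$. This contradicts Fact \ref{k3} and proves the claim.

The cross-ratio is a meromorphic function on the fourfold fibre product of $Z$ over $S$. So $\bar x$ defines a bijection between $Z_y$ and $P$, which gives internality. Automorphisms fixing $y$ and $P$ pointwise preserve cross-ratios. The bijection therefore identifies $G$ with a definable, hence algebraic, subgroup of $PGL_2(K)$.

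Suppose this subgroup is proper. Its identity component is then solvable, so is trivial or has exactly one or two fixed points. In either case $G$ has a finite orbit, so $Z_y$ has a point in $\acl(y,e)$ for some $e\in\cQ$. By Lemma \ref{independent}, $\tp(e/y)$ is finitely satisfiable in the standard model. Replacing $e$ by a suitable standard tuple, we find a point of $Z_y$ in $\acl(y)$. Its locus contradicts Claim \ref{horizontal}.
\end{proof}

\end{document}
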